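\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\algnotext{EndFor}
\algnotext{EndIf}
\algnotext{EndWhile}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\efx}{\text{\normalfont EFX}}
\newcommand{\case}[2]{\medskip\noindent\emph{\underline{#1} #2}}

\begin{document}

\title{\bf EFX Beyond Two Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study envy-freeness up to any good (EFX) for any number of agents with additive valuation functions. EFX allocations are known to exist when the goods take two values. For three values, even for $\{0,1,2\}$ or $\{1,2,3\}$, only approximations were known. We settle both of these cases. Our main result is a polynomial-time algorithm that computes a complete allocation satisfying the strong form of EFX, in which worthless goods may also be removed, whenever each agent $i$ has values in $\{0,b_i,a_i\}$ with $b_i\le a_i\le 2b_i$. A second algorithm handles values in $\{x_i\}\cup[y_i,y_i+x_i]$ with $0<x_i\le y_i$, a class that contains the positive 2-value instances and the instances with ratio at most two. Together, they cover every scale of three consecutive non-negative integers. We also show that, for arbitrary values $\{0,b,a\}$, every maximum Nash welfare allocation is envy-free up to any positively valued good. The remaining 3-value instances, and general additive valuations, stay open.
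\end{abstract}

\section{Introduction}\label{sec:intro}

When the goods to be divided are indivisible, some envy is usually unavoidable. \emph{Envy-freeness up to any good} ($\efx$), due to \citet{GMT14} and \citet{CKMPSW19}, asks that the envy vanish as soon as any one good leaves the envied bundle. The notion has two forms. In the weaker one, the removed good must have positive value for the envious agent. In the stronger one, denoted by $\efx_0$, it is arbitrary. Whether such allocations always exist for additive valuation functions is a central open problem of fair division.

One way to approach the problem, without limiting the number of agents or goods, is to limit the values that the agents may report. \citet{ABFHV21} proved that $\efx_0$ allocations exist, and can be found efficiently, in two such domains: when there are only two values, and when the values of each agent lie in an interval $[x_i,2x_i]$. They singled out the passage to three values as a difficult next step. Since then, 3-value instances have been shown to admit $2/3$-approximate $\efx_0$ allocations \citep{AFS24}, a factor now superseded by the $1/\sqrt2$ guarantee for all additive instances \citep{HV26}. To our knowledge, no exact result was available for any three values outside the ratio-two case. Existence could not be taken for granted either: for chores, three cost values already rule out $\efx$ \citep{HT26}.

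The following instance of \citet{PR20} shows what changes with the third value.
\begin{center}
\begin{tabular}{c|ccc}
 & $g_1$ & $g_2$ & $g_3$\\ \hline
agent $1$ & $2$ & $1$ & $0$\\
agent $2$ & $2$ & $0$ & $1$
\end{tabular}
\end{center}
In every $\efx_0$ allocation one agent gets only $g_1$. The other agent must then take a good that is worthless to her and useful to her rival. With two values such waste is never needed, since maximizing the Nash welfare already gives $\efx_0$. With three values an algorithm has to decide which goods to waste and where to put them. A single bundle may have to absorb an unbounded number of them, each wanted by a different agent.

\subsection{Our contribution}

All of our results hold for any number of agents and goods, and all goods are allocated.
\begin{itemize}
\item Suppose that each agent $i$ has values in $\{0,b_i,a_i\}$, where $0<b_i\le a_i\le 2b_i$. We show that an $\efx_0$ allocation exists and can be computed in polynomial time (Theorem~\ref{thm:main}). This is our main result. The algorithm plans two rounds ahead. If the plan cannot satisfy everyone, it identifies a set of agents who can spare \emph{any two} of the goods available to them. It then turns out that each remaining agent values at most one of those goods, so the instance splits in two.

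\item Suppose that each agent $i$ has values in $\{x_i\}\cup[y_i,y_i+x_i]$, where $0<x_i\le y_i$. We again compute an $\efx_0$ allocation in polynomial time (Theorem~\ref{thm:band}). This class allows arbitrarily many values and an arbitrarily large ratio. It contains the positive 2-value instances and the interval instances of \citet{ABFHV21}, as well as all instances with values $0<c<b<a\le b+c$.

\item Consequently, $\efx_0$ allocations can be computed efficiently whenever the values are three consecutive non-negative integers (Corollary~\ref{cor:scales}).

\item For values $\{0,b,a\}$ with an arbitrary ratio $a/b$, every allocation of maximum Nash welfare is $\efx$ (Theorem~\ref{thm:mnw}). The instance above shows that $\efx$ cannot be replaced by $\efx_0$ here.
\end{itemize}
We do not resolve all 3-value instances. For values $c<b<a$, the existence of $\efx_0$ allocations remains open when $c=0$ and $a>2b$, and when $c>0$ and $a>b+c$.

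\subsection{Related work}

The closest work is that of \citet{ABFHV21}. Their \textsc{Match\&Freeze} algorithm allocates goods in rounds of matchings and makes envied agents skip rounds, and both of our algorithms build on this outline. The 2-value result has been extended to agent-specific pairs of values \citep{JT25,BMP26} and combined with efficient computation of Pareto optimal allocations \citep{GM23}. \citet{BEF21} treated submodular valuations with binary marginals. With three values, maximizing the Nash welfare is APX-hard \citep{FVZ24} and in general gives no constant approximation of $\efx$ \citep{LWZ26}.

For unrestricted additive valuations, $\efx_0$ allocations exist for three agents \citep{CGM24}, for three types of agents \citep{HGNV25}, and for four agents with at most nine goods \citep{AFM26}. They also exist if fewer than $n$ goods may stay unallocated \citep{CKMS21}. They need not exist for submodular valuations \citep{AMM26}, and they may be incompatible with Pareto optimality even for positive additive values \citep{MRT26}.

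We use several known ideas. The exchange inequality in Section~\ref{sec:mnw} comes from \citet{CKMPSW19}. Passing bundles along cycles goes back to \citet{LMMS04}. The walk in Section~\ref{sec:pool}, which spends a different unallocated good at each step, adapts an argument of \citet{CKMS21}. In Section~\ref{sec:band} we bound envy by differences of potentials, as in \citet{HS19}, and we use that the envy created by repeated maximum-weight matchings telescopes, as in \citet{BDNSV20}.

\section{Preliminaries and Notation}\label{sec:prelim}

An instance consists of a non-empty set $N$ of $n$ \emph{agents}, a set $M$ of $m$ \emph{goods}, and a value $v_i(g)\ge0$ for each $i\in N$ and $g\in M$. Valuations are additive, so $v_i(S)=\sum_{g\in S}v_i(g)$. In statements about running time the values are rational. We consider three classes of instances:
\begin{itemize}
\item \emph{Ternary}: there are $0<b<a$ such that $v_i(g)\in\{0,b,a\}$ for all $i$ and $g$;
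\item \emph{Narrow ternary}: for each $i$ there are $0<b_i\le a_i\le 2b_i$ such that $v_i(g)\in\{0,b_i,a_i\}$ for all $g$;
\item \emph{Floor-and-band}: for each $i$ there are $0<x_i\le y_i$ such that $v_i(g)\in\{x_i\}\cup[y_i,y_i+x_i]$ for all $g$.
\end{itemize}
An \emph{allocation} $\bfA=(A_i)_{i\in N}$ is a partition of all of $M$ into possibly empty bundles.

\begin{defn}
An allocation $\bfA$ is $\efx_0$ if $v_i(A_i)\ge v_i(A_j\setminus\{g\})$ for all $i,j\in N$ and all $g\in A_j$. It is $\efx$ if this inequality holds for all $i,j\in N$ and all $g\in A_j$ with $v_i(g)>0$.
\end{defn}

The two notions agree when all values are positive. Neither is affected if the values of an agent are multiplied by a positive constant.

\begin{defn}
An allocation has \emph{maximum Nash welfare} (MNW) if it maximizes the number of agents with positive value and, subject to this, the product of their values.
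\end{defn}

\section{Maximum Nash Welfare in Ternary Instances}\label{sec:mnw}

\citet{ABFHV21} proved that MNW implies $\efx$ for two values, and gave a counterexample with three positive values. We start by observing that the implication survives when the third value is zero. Thus, in ternary instances, only the removal of worthless goods can reveal a violation in an MNW allocation.

\begin{theorem}\label{thm:mnw}
In every ternary instance, every MNW allocation is $\efx$.
\end{theorem}

\begin{proof}
Let $\bfA$ be an MNW allocation and write $u_k=v_k(A_k)$. Fix $i\neq j$, let $S=\{g\in A_j: v_i(g)>0\}$, and let $h\in S$. We must show that $v_i(S\setminus\{h\})\le u_i$, so we may assume $|S|\ge2$.

Every $g\in S$ has $v_j(g)>0$, since otherwise moving $g$ to $i$ would help $i$ at no cost. Hence $j$ keeps a positive value after losing any one good of $S$. This forces $u_i>0$, as otherwise such a move would increase the number of agents with positive value. Optimality now gives $(u_i+v_i(g))(u_j-v_j(g))\le u_iu_j$ for all $g\in S$. With $r(g)=v_i(g)/v_j(g)$, this reads
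\[
u_i\ge r(g)\,(u_j-v_j(g)).
\]
Choose $g\in S$ that maximizes $r$, and take $g=h$ if $h$ is a maximizer. We claim that $v_j(g)\le v_j(h)$. Otherwise $v_j(g)=a$ and $v_j(h)=b$, so $r(g)\le1\le r(h)$, and we would have chosen $g=h$. Therefore
\[
v_i(S\setminus\{h\})\le r(g)\,(u_j-v_j(h))\le r(g)\,(u_j-v_j(g))\le u_i. \qedhere
\]
\end{proof}

\section{Computing $\efx_0$ Allocations for Narrow Ternary Instances}\label{sec:main}

We now allow the removed good to be worthless. This section is devoted to our main result.

\begin{theorem}\label{thm:main}
Every narrow ternary instance has an $\efx_0$ allocation, and one can be computed in polynomial time.
\end{theorem}

After scaling, agent $i$ is described by a number $a_i\in[1,2]$ and two sets $H_i\subseteq L_i\subseteq M$. She \emph{likes} the goods of $L_i$. Her \emph{high} goods are those of $H_i$, and are worth $a_i$. Her \emph{medium} goods are those of $L_i\setminus H_i$, and are worth $1$. All other goods are worth $0$ to her. Since $a_i=1$ is allowed, an agent with a single positive value may regard all the goods she likes as high.

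\subsection{Marked instances and drafts}

Our algorithm repeatedly sets aside one good for each agent and recurses on the rest. If agent $i$ receives a medium good while $j$ receives a good that is high for $i$, then $i$ falls behind $j$ by $a_i-1\le1$. We carry such deficits into the recursion by strengthening the statement to be proved.

\begin{defn}
A \emph{marked instance} is an instance as above together with disjoint sets $B,F\subseteq N$, the agents \emph{behind} and \emph{in front}, such that $H_i=\varnothing$ for all $i\in B$ and $H_j=L_j$ for all $j\in F$. Let $\lambda_{ij}=1$ if $i\in B$ and $j\in F$, and let $\lambda_{ij}=0$ otherwise. An allocation $\bfA$ is \emph{fair} if every agent of $B$ receives a good that she likes, and
\begin{equation}\label{eq:fair}
v_i(A_i)\ge v_i(A_j\setminus\{g\})+\lambda_{ij}\qquad\text{for all } i\ne j \text{ and all } g\in A_j.
\end{equation}
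\end{defn}

Agent $i$ is \emph{content} with a set $S$ if $S$ contains one of her high goods or two goods that she likes. In that case,
\begin{equation}\label{eq:content}
v_i(S)\ge v_i(T)+\lambda_{ij}\qquad\text{for every } j\in N \text{ and every } T\subseteq M \text{ with } |T|\le1 .
\end{equation}
Indeed, if $i\in B$, then $v_i(S)\ge2$ and $v_i(T)\le1$. If $i\notin B$, then $\lambda_{ij}=0$ and $v_i(S)\ge\min\{a_i,2\}=a_i\ge v_i(T)$. In particular, a content agent satisfies \eqref{eq:fair} towards every bundle of at most two goods, and towards every bundle in which she likes at most one good.

\begin{defn}
A \emph{draft} $\bfW=(W_i)_{i\in N}$ consists of disjoint sets $W_i\subseteq L_i$ with $|W_i|\le2$, such that $W_i\ne\varnothing$ for all $i\in B$. Its \emph{pool} is $P=M\setminus\bigcup_i W_i$. In a draft, agent $i$ is
\begin{itemize}[noitemsep]
\item \emph{empty} if $W_i=\varnothing$;
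\item \emph{poor} if $W_i$ consists of one medium good;
\item a \emph{single} if $W_i$ consists of one high good;
\item a \emph{pair} if $|W_i|=2$, and a \emph{medium pair} if both of these goods are medium for her.
\end{itemize}
\end{defn}

The content agents of a draft are exactly the singles and the pairs. An agent of $F$ has no medium goods, so she is never poor and never a medium pair. To \emph{shrink} a draft, we replace the set of each pair who holds a high good by one such good. Afterwards every pair is a medium pair, and the same agents are content as before.

\begin{proposition}\label{prop:main}
Given a marked instance and a draft $\bfW$, we can compute a fair allocation $\bfA$ in polynomial time. If every agent is content in $\bfW$, then every agent is content in $\bfA$.
\end{proposition}

Theorem~\ref{thm:main} is the case in which $B=F=\varnothing$ and all sets of the draft are empty. We prove the proposition by induction on $|N|+|M|$. Algorithm~\ref{alg:main} gives the outline.

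\begin{algorithm}[t]
\caption{\textsc{Draft\&Split}$(N,M,B,F,\bfW)$}\label{alg:main}
\begin{algorithmic}[1]
\If{some agent is not content in $\bfW$}
\State Clean $\bfW$, and improve it until all agents are content or no improvement is found.
\EndIf
\If{all agents are content in $\bfW$} \Comment{Section~\ref{sec:content}}
\State Make the sets of some medium pairs final.
\State Give one good to each other agent, update the marks, and recurse on these agents.
\Else
\State Compute the set $O$ of open agents and the set $U$ of open goods. \Comment{Section~\ref{sec:split}}
\If{$O\neq\varnothing$}
\State Make the sets of the agents outside $O$ final, and recurse on $(O,U)$.
\Else
\State Add the goods of the pool to the sets of the draft. \Comment{Section~\ref{sec:pool}}
\EndIf
\EndIf
\end{algorithmic}
\end{algorithm}

\subsection{When every agent is content}\label{sec:content}

Suppose that all agents are content in $\bfW$, and shrink it. The agents of $F$ are now singles, and the agents of $B$ are medium pairs.

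We build a list of agents and a set $Q$ of goods, starting from the empty list and $Q=P$. A \emph{substitute} for a single is any of her high goods, and a substitute for a pair is any good that she likes. As long as some unlisted agent $k$ has a substitute $s_k\in Q$, we append $k$ to the list and add $W_k$ to $Q$.

\begin{lemma}\label{lem:release1}
For every $g\in Q$, the draft can be modified so that $g$ is in the pool, every set keeps its size, and every single still holds a high good.
\end{lemma}

\begin{proof}
There is nothing to do if $g\in P$. For $g\in W_k$, we show by induction along the list that it suffices to change the sets of $k$ and of agents listed before her. The good $s_k$ lies in $P$ or in the set of an earlier agent, so it can be moved to the pool without changing $W_k$. We then replace $g$ by $s_k$ in $W_k$.
\end{proof}

Let $R$ be the set of unlisted pairs. By construction, the agents of $R$ like no good of $Q$. We apply the following two operations for as long as possible, shrinking the draft and recomputing the list after each one.
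\begin{enumerate}[label=(\roman*)]
\item If a pair $i$ has a high good $g\in Q$, move $g$ to the pool by Lemma~\ref{lem:release1}, and set $W_i=\{g\}$.
\item If $R=N$ and every set $W_j$ contains a good that is high for some agent, then the digraph with an arc $i\to j$ whenever $H_i\cap W_j\neq\varnothing$ has a cycle. Each agent on the cycle replaces her set by one of her high goods from the set of her successor.
\end{enumerate}
Both operations keep all agents content and increase the number of singles, so at most $n$ of them are applied. From now on, neither applies.

Suppose first that $R=N$. Then $F=\varnothing$, every agent has value $2$ for her own set, and nobody likes a good of $P$. Some set $W_j$ contains no high good of any agent, and we add all of $P$ to it. The resulting bundle is worth at most $2$ to everyone, and every other bundle has two goods. By \eqref{eq:content} the allocation is fair, and all agents are content.

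Now suppose that $N'=N\setminus R$ is non-empty. For each $i\in N'$ choose a good $e_i\in W_i$, and let
\[
M'=P\cup\bigcup_{i\in N'}\bigl(W_i\setminus\{e_i\}\bigr).
\]
All pairs in $N'$ are listed, so $M'\subseteq Q$. We restrict the valuations to $M'$ and define new marks:
\[
B'=\{i\in N': i\text{ is a pair}\},\qquad F'=F\cup\{j\in N': j\text{ is an unlisted single}\}.
\]
The agents of $B'$ have no high good in $M'$, because operation (i) does not apply. An unlisted single $j$ has no high good in $M'$ either. For her we set $a_j=1$ and declare all the goods she likes in $M'$ to be high, which leaves her values on $M'$ unchanged. We obtain a marked instance on $(N',M')$, for which the sets $W_i\setminus\{e_i\}$ form a draft. Let $\lambda'_{ij}$ be its indicators. Since $B\cap N'\subseteq B'$ and $F\subseteq F'$, we have $\lambda'_{ij}\ge\lambda_{ij}$ for all $i,j\in N'$.

As $|M'|<|M|$, the induction hypothesis provides a fair allocation $\bfA'$ of this instance. We set $A_i=W_i$ for $i\in R$, and $A_i=\{e_i\}\cup A'_i$ for $i\in N'$.

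\begin{lemma}
The allocation $\bfA$ is fair, and every agent is content in it.
\end{lemma}

\begin{proof}
The singles and the agents of $R$ keep their sets. Each $i\in B'$ has $e_i$ and a good that she likes in $A'_i$. So all agents are content, and it remains to verify \eqref{eq:fair} for $i\neq j$ and $g\in A_j$.

\case{Case I:}{$j\in R$.} Then $|A_j|=2$, and \eqref{eq:content} applies.

\case{Case II:}{$i\in R$ and $j\in N'$.} Agent $i$ likes no good of $M'$. So she likes at most one good of $A_j$, and \eqref{eq:content} applies.

\case{Case III:}{$i,j\in N'$.} We first show that
\begin{equation}\label{eq:first}
v_i(h)\le v_i(e_i)\ \text{ for all } h\in M', \qquad\text{and}\qquad v_i(e_j)+\lambda_{ij}\le v_i(e_i)+\lambda'_{ij}.
\end{equation}
If $i$ is a single, then $e_i$ is high for her and both inequalities hold. If $i$ is a pair, then $v_i(e_i)=1$ and she has no high good in $Q$. This gives the first inequality, and also the second one unless $e_j\in H_i$. If $e_j\in H_i$, then $e_j\notin Q$, so $j$ is an unlisted single and $\lambda'_{ij}=1$. Moreover $i\notin B$, since $H_i\neq\varnothing$. Thus $v_i(e_j)+\lambda_{ij}=a_i\le2=v_i(e_i)+\lambda'_{ij}$.

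If $g\in A'_j$, then \eqref{eq:first} and the fairness of $\bfA'$ give
\[
v_i(A_j\setminus\{g\})+\lambda_{ij}\le v_i(e_i)+v_i(A'_j\setminus\{g\})+\lambda'_{ij}\le v_i(A_i).
\]
If $g=e_j$ and $A'_j=\varnothing$, then \eqref{eq:content} applies. If $g=e_j$ and there is a good $h\in A'_j$, then
\[
v_i(A_j\setminus\{g\})+\lambda_{ij}\le v_i(h)+v_i(A'_j\setminus\{h\})+\lambda'_{ij}\le v_i(e_i)+v_i(A'_i)=v_i(A_i).\qedhere
\]
\end{proof}

\subsection{When some agent is not content}\label{sec:split}

In this case we only need a fair allocation, and we are free to replace the given draft. For a draft $\bfW$, let
\[
\Phi(\bfW)=\Bigl(\#\{\text{non-empty agents}\},\ \ \#\{\text{content agents}\},\ \ \sum_{i}|W_i|,\ \ \sum_i|W_i\cap H_i|\Bigr).
\]
We compare these vectors lexicographically. A draft is \emph{clean} if no pair holds a good that is high for a poor agent.

\begin{lemma}\label{lem:clean}
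Every draft can be turned into a clean draft in polynomial time, without changing the first two coordinates of $\Phi$.
\end{lemma}

\begin{proof}
Shrink the draft. While a pair $k$ holds a good $g$ that is high for a poor agent $i$, remove $g$ from $W_k$ and set $W_i=\{g\}$. Then $i$ becomes a single and $k$ becomes poor, so the first two coordinates stay the same. The number of singles grows, so there are at most $n$ steps.
\end{proof}

Let $\bfW$ be clean. An \emph{improvement} is a clean draft with a larger $\Phi$, or an arbitrary draft whose first two coordinates are lexicographically larger. By Lemma~\ref{lem:clean}, an improvement always yields a clean draft with a larger $\Phi$.

The arguments below describe specific improvements, each of which can be found in polynomial time. Whenever the algorithm finds one, it adopts it, cleans it if necessary, and starts again from this point. This happens $O(n^4)$ times. If all agents become content, we continue as in Section~\ref{sec:content}. We may therefore assume that \emph{$\bfW$ is clean, some agent is not content, and none of the improvements described below is available.} A reader interested only in existence can take a clean draft that maximizes $\Phi$.

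\begin{lemma}\label{lem:draftfair}
For all $i\ne j$ and $g\in W_j$, we have $v_i(W_i)\ge v_i(W_j\setminus\{g\})+\lambda_{ij}$.
\end{lemma}

\begin{proof}
If $i$ is content, this is \eqref{eq:content}. If $i$ likes no good of $W_j\setminus\{g\}$, it holds because the agents of $B$ are non-empty. So let $W_j=\{g,h\}$, where $i$ likes $h$ and is not content. If $i$ is empty, moving $h$ to her is an improvement. Hence $i$ is poor, and $v_i(h)=1=v_i(W_i)$ because the draft is clean. Finally $j\notin F$: otherwise $g$ is high for $j$, and moving $h$ to $i$ leaves both agents content, which is an improvement. Thus $\lambda_{ij}=0$.
\end{proof}

We now define the set $O$ of \emph{open agents} and the set $U$ of \emph{open goods}. Start with $O=\varnothing$ and $U=P$. As long as some pair $k\notin O$ likes at least two goods of $U$, add $k$ to $O$ and add $W_k$ to $U$. The open agents can do without any two of the open goods.

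\begin{lemma}\label{lem:release2}
For every $Z\subseteq U$ with $|Z|\le2$, we can find disjoint sets in $U\setminus Z$, one for each open agent, each consisting of two goods that she likes.
\end{lemma}

\begin{proof}
We use induction over the construction. The statement is trivial while $O$ is empty. Suppose that it holds for $(O,U)$, and that $k$ is added because she likes two goods $y,y'\in U$. Let $Z\subseteq U\cup W_k$ with $|Z|\le2$. Since $|Z\cap W_k|\le2-|Z\cap U|$, there is a set $Y\subseteq\{y,y'\}\setminus Z$ with $|Y|=|Z\cap W_k|$. Give $(W_k\setminus Z)\cup Y$ to $k$. The set $(Z\cap U)\cup Y$ has at most two goods, so the agents of $O$ can be served from the rest of $U$.
\end{proof}

To \emph{release} $Z$ is to modify the draft as in this lemma. It puts $Z$ in the pool, and all open agents remain pairs. We call a single \emph{envied} if her good is high for some poor agent.

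\begin{lemma}\label{lem:few}
The following hold.
\begin{enumerate}[label=\emph{(\alph*)},noitemsep]
\item An agent who is not content likes no good of $U$.
\item A single who likes a good of $U$ is envied.
\item Every agent outside $O$ likes at most one good of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise we release such a good and add it to her set. An empty agent becomes non-empty and a poor agent becomes content, so this is an improvement.

(b) Suppose that a single $j$ is not envied and likes $g\in U$. Release $g$ and add it to $W_j$. The first two coordinates of $\Phi$ are unchanged, and the third one grows. The poor agents are the same as before. By (a) they like no open good, and the original good of $j$ is high for none of them. So the new draft is clean, and it is an improvement.

(c) For pairs, this is the stopping condition of the construction. By (a), only singles remain. Suppose that a single $j$ likes two goods of $U$. By (b), her good is high for a poor agent $\ell$. Release the two goods and make them the new set of $j$. Then make the original good of $j$ the new set of $\ell$. Both agents are now content, so this is an improvement.
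\end{proof}

Combining (a) and (c) with \eqref{eq:content}, and recalling that the agents of $B$ are non-empty, we obtain
\begin{equation}\label{eq:open}
v_i(W_i)\ge v_i(U)+\lambda_{ij}\qquad\text{for all } i\notin O \text{ and } j\in N .
\end{equation}
So the agents outside $O$ have no objection to any bundle made of open goods. This settles two of the three remaining cases.

\case{Case I:}{$O\ne\varnothing$.} Consider the marked instance obtained by restricting everything to the agents $O$ and the goods $U$. It has fewer agents, since all open agents are content and some agent is not. The sets $W_k$, $k\in O$, form a draft of it in which everyone is content. By induction it has a fair allocation in which everyone is content. We extend this allocation by giving $W_i$ to each $i\notin O$.

Inequality \eqref{eq:fair} holds between two open agents by induction, and between two agents outside $O$ by Lemma~\ref{lem:draftfair}. For $i\notin O$ and $j\in O$ it follows from \eqref{eq:open}. For $i\in O$ and $j\notin O$ it follows from \eqref{eq:content}, because $i$ is content and $|W_j|\le2$. Every agent of $B$ has a good that she likes, so the allocation is fair.

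\case{Case II:}{$O=\varnothing$ and some agent is empty.} Here $U=P$. We give the whole pool to an empty agent, and everyone else keeps her set. The allocation is fair by Lemma~\ref{lem:draftfair} and \eqref{eq:open}.

\subsection{Placing the pool}\label{sec:pool}

In the last case, $O=\varnothing$ and no agent is empty, so there is a poor agent. Since $U=P$, Lemma~\ref{lem:few} says that each agent likes at most one good of the pool, and that poor agents like none. We will only add goods to the sets of the draft. By Lemma~\ref{lem:draftfair}, it is then enough to check \eqref{eq:fair} towards the bundles that grow. These will belong to medium pairs and poor agents, who are not in $F$, so the relevant $\lambda_{ij}$ are all zero.

\begin{lemma}\label{lem:triple}
A pair who holds a medium good has no high good in $P$. Furthermore, let $k$ be a medium pair who likes $z\in P$, and let $S=W_k\cup\{z\}$. Then:
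\begin{enumerate}[label=\emph{(\alph*)},noitemsep]
\item No poor agent likes a good of $S$.
\item A single who likes a good of $S$ is envied.
\item A pair $i\neq k$ who holds a medium good has no high good in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the first statement failed, the pair could exchange her medium good for the high good in the pool. The draft would stay clean, because poor agents like no good of $P$, and only the last coordinate of $\Phi$ would change, upwards.

For the rest, note that any $g\in S$ can be moved to the pool by giving $S\setminus\{g\}$ to $k$. She remains a pair and loses no high good. If (a) failed, we would add $g$ to the set of a poor agent who likes it, making her content. If (b) failed, we would add $g$ to the set of a single who likes it and is not envied. By (a) the draft would stay clean, and the third coordinate of $\Phi$ would grow. If (c) failed, agent $i$ would exchange her medium good for a high good $g\in S$. By (a) the draft would stay clean, and the last coordinate would grow. In the last two cases the earlier coordinates are unchanged, so all three modifications are improvements.
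\end{proof}

\noindent{\bf Goods with a host.} A \emph{host} for $z\in P$ is a medium pair $k$ who likes $z$, such that no single likes two goods of $W_k\cup\{z\}$. We give each good that has a host to one of its hosts. An agent likes at most one good of the pool, so she receives at most one good in this way.

Consider such a bundle $S=W_k\cup\{z\}$ and an agent $i\neq k$. If $i$ is poor, she values $S$ at $0$ by Lemma~\ref{lem:triple}(a). If she is a single, she likes at most one good of $S$. If she holds two high goods, she values her set at least as much as any two goods. Otherwise she is a pair with a medium good, and by Lemma~\ref{lem:triple}(c) any two goods of $S$ are worth at most $2\le v_i(W_i)$ to her. In all cases \eqref{eq:fair} holds towards $k$.

\medskip
\noindent{\bf Goods without a host.} These go to poor agents. For each poor agent or single whose good is high for some poor agent, choose one such poor agent as her \emph{parent}. The parent relation has no cycle. Indeed, a cycle would consist of poor agents, and if each of them took the good of her child on the cycle, all of them would become content, which is an improvement. Hence the poor agents and the envied singles form a forest. Its \emph{roots} are the poor agents whose good is high for no poor agent, and there is at least one root. We write $h_r$ for the good of a root $r$.

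A root $r$ \emph{clashes} with a good $z\in P$ if some agent $i$ who likes $z$ has $v_i(h_r)+v_i(z)>v_i(W_i)$.

\begin{lemma}\label{lem:clash}
Suppose that a root $r$ clashes with a good $z\in P$ that has no host. Then there is an envied single $o$ for whom one of the following holds.
\begin{enumerate}[label=\emph{(\alph*)},noitemsep]
\item Agent $o$ likes both $h_r$ and $z$.
\item There is a medium pair $k$ who likes $z$, such that $h_r\in H_k$ and $o$ likes two goods of $W_k\cup\{z\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i$ witness the clash. She likes $z$, so she is content, and therefore $v_i(z)\le v_i(W_i)$. It follows that she likes $h_r$. If $i$ is a single, then she is envied by Lemma~\ref{lem:few}(b), and (a) holds with $o=i$.

Suppose that $i$ is a pair. She does not hold two high goods, since she prefers $\{h_r,z\}$ to her set. By Lemma~\ref{lem:triple}, $z$ is medium for her. Thus $2\le v_i(W_i)<v_i(h_r)+1\le a_i+1$. This shows that $h_r\in H_i$ and that $i$ is a medium pair. As $i$ is not a host for $z$, some single $o$ likes two goods of $W_i\cup\{z\}$. She is envied by Lemma~\ref{lem:triple}(b), so (b) holds with $k=i$.
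\end{proof}

Let $Z$ be the set of goods of the pool without a host, and let $r_1$ be any root. For $t=1,2,\ldots$ we proceed as follows.
\begin{itemize}
\item If $r_t$ clashes with no good of $Z$, give all of $Z$ to $r_t$ and stop.
\item Otherwise, choose $z_t\in Z$ that clashes with $r_t$, give it to $r_t$, and remove it from $Z$. Let $o_t$ be the envied single provided by Lemma~\ref{lem:clash}, and let $r_{t+1}$ be the root of her tree.
\end{itemize}
Clashes and hosts always refer to the draft $\bfW$, not to the enlarged bundles.

\begin{lemma}\label{lem:walk}
No root is visited twice.
\end{lemma}

\begin{proof}
Suppose that the first repetition is $r_{t+1}=r_s$, where $s\le t$. We construct an improvement of $\bfW$. For each $q\in\{s,\ldots,t\}$, consider the path of the forest from $r_{q+1}$ down to $o_q$. These paths lie in different trees. On each path, every agent other than $o_q$ replaces her good by that of the next agent, which is high for her. This leaves the goods $h_{r_s},\ldots,h_{r_t}$ unused, and the agents $o_s,\ldots,o_t$ without goods.

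For each $q$ we now apply Lemma~\ref{lem:clash} to $r_q$ and $z_q$. In case (a), agent $o_q$ takes $\{h_{r_q},z_q\}$. In case (b), the medium pair $k_q$ takes $\{h_{r_q}\}$, and $o_q$ takes two goods that she likes from $W_{k_q}\cup\{z_q\}$. The goods $z_q$ are distinct and each agent likes at most one good of the pool, so the agents $k_q$ are distinct. Being pairs, they lie on none of the paths. The new sets are therefore disjoint.

Every agent whose set changed is now content, and the roots among them were poor before. So this is an improvement.
\end{proof}

The process thus stops after at most $n$ steps, with all goods allocated. It remains to check \eqref{eq:fair} towards the visited roots. Fix an agent $i$. For every root $r$ we have
\begin{equation}\label{eq:root}
v_i(h_r)\le v_i(W_i).
\end{equation}
This follows from \eqref{eq:content} if $i$ is content, and from the definition of a root if $i$ is poor.

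A root $r_t$ other than the last one has the bundle $\{h_{r_t},z_t\}$. Neither good is worth more than $v_i(W_i)$ to $i$, by \eqref{eq:root} and \eqref{eq:open}. The last root $r$ has the bundle $\{h_r\}\cup Z$, for the final set $Z$. If $i$ likes no good of $Z$, she values this bundle at $v_i(h_r)\le v_i(W_i)$. Otherwise she likes exactly one good $z\in Z$, and she values the bundle at $v_i(h_r)+v_i(z)\le v_i(W_i)$, because $r$ does not clash with $z$. The agents of $B$ keep their sets, so the allocation is fair.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Section~\ref{sec:content} gives a fair allocation with all agents content whenever all agents are content in the draft. Sections~\ref{sec:split} and~\ref{sec:pool} either reach such a draft or give a fair allocation. Each call of Algorithm~\ref{alg:main} performs polynomially many modifications of the draft, each in polynomial time. It makes at most one recursive call, on an instance with a non-empty set of agents and a smaller value of $|N|+|M|$. So the total running time is polynomial.
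\end{proof}

\section{Computing $\efx_0$ Allocations for Floor-and-Band Instances}\label{sec:band}

When the lowest value is positive, an envious agent can be compensated with arbitrary goods while the envied agent skips rounds. The difficulty is that an agent who skips a round may miss goods that she values highly. In a floor-and-band instance we can arrange that this never happens.

Scale the values so that $x_i=1$ for all $i$. Algorithm~\ref{alg:band} keeps a \emph{charge} $\pi_i\ge0$ for each agent, and only the agents with charge at most $1$ take part in a round. It uses the following standard form of duality for the assignment problem \citep{SS71}. Suppose that each agent $i$ of a set $L$ is matched to a distinct good $g_i$ of a set $G$, so as to maximize $\sum_{i\in L}v_i(g_i)$. Then there are prices $p_i\ge0$, computable in polynomial time, such that
\begin{equation}\label{eq:dual}
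v_i(g_i)-p_i\ge v_i(g_j)-p_j \qquad\text{and}\qquad v_i(g_i)-p_i\ge v_i(g)
\end{equation}
for all $i,j\in L$ and all unmatched $g\in G$. We take the least such prices. They are integer combinations of the values, so all numbers in the algorithm have polynomial size.

\begin{algorithm}[t]
\caption{\textsc{Match\&Charge}$(N,M,(v_i)_{i\in N})$}\label{alg:band}
\begin{algorithmic}[1]
\State $G\gets M$; $A_i\gets\varnothing$ and $\pi_i\gets0$ for all $i\in N$
\While{$G\neq\varnothing$}
\State $L\gets\{i\in N:\pi_i\le1\}$
\If{$|G|\le|L|$} \Comment{final round}
\State Give one good of $G$ to each of the $|G|$ agents of smallest charge, and set $G\gets\varnothing$.
\Else \Comment{regular round}
\State Compute a maximum-weight matching $(g_i)_{i\in L}$ into $G$ and prices $(p_i)_{i\in L}$ as in \eqref{eq:dual}.
\State For each $i\in L$, move $g_i$ from $G$ to $A_i$, and set $\pi_i\gets\pi_i+p_i$.
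\State For each $i\notin L$, set $\pi_i\gets\pi_i-1$.
\State Subtract $\min_k\pi_k$ from every charge.
\EndIf
\EndWhile
\State \Return $\bfA$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:band}
For every floor-and-band instance, \textsc{Match\&Charge} computes an $\efx_0$ allocation in polynomial time.
\end{theorem}

\begin{proof}
At the start of each round the smallest charge is $0$. Hence $L\neq\varnothing$, and there are at most $m$ rounds. Let $\mu_i=\max_{g\in G}v_i(g)$, which is at least $1$ and never increases. We claim that, at the start of each round, for all $i\neq j$ and $h\in A_j$,
\begin{align}
\pi_i&\le y_i+1-\mu_i, \label{eq:i1}\\
v_i(A_j)-v_i(A_i)&\le\pi_j-\pi_i, \label{eq:i2}\\
v_i(A_j\setminus\{h\})-v_i(A_i)&\le\pi_j-\pi_i-\mu_i. \label{eq:i3}
\end{align}
This is clear initially. Consider a regular round, after which some good remains, and let $\mu'_i$ be the new value of $\mu_i$. For $i\in L$ let $\delta_i=v_i(g_i)$. For $i\notin L$ let $\delta_i=0$ and $p_i=-1$. Before the final subtraction, every charge $\pi_i$ thus changes by $p_i$ and stays non-negative. The subtraction can only lower the charges and does not affect their differences, so we may ignore it.

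If $i\notin L$, then \eqref{eq:i1} gives $\mu_i<y_i$, so every good of $G$ is worth exactly $1$ to her. Together with \eqref{eq:dual}, this shows that for every $i\in N$ and $j\in L$,
\begin{equation}\label{eq:round}
\delta_i-p_i\ge\mu'_i\ge1\qquad\text{and}\qquad \delta_i-p_i\ge v_i(g_j)-p_j .
\end{equation}
The first inequality gives $p_i\le\mu_i-\mu'_i$ for $i\in L$, so \eqref{eq:i1} is preserved; it is trivially preserved for $i\notin L$.

During the round, $v_i(A_j)-v_i(A_i)$ grows by $v_i(g_j)-\delta_i$ if $j\in L$, and by $-\delta_i$ if $j\notin L$. By \eqref{eq:round}, both amounts are at most $p_j-p_i$. This preserves \eqref{eq:i2}, and it preserves \eqref{eq:i3} for the goods that $j$ already had. For the new good $h=g_j$, by \eqref{eq:i2} the left-hand side of \eqref{eq:i3} after the round is at most
\[
\pi_j-\pi_i-\delta_i\le(\pi_j+p_j)-(\pi_i+p_i)-\mu'_i,
\]
where we used \eqref{eq:round} and $p_j\ge0$. This proves the claim.

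Now fix $i\ne j$ such that $j$ receives at least one good. Consider the round, regular or final, in which $j$ receives her last good $g$. Let $\bfA$, $\pi$ and $\mu$ denote the state at its start, and let $\delta$ be the value that $i$ gains in it. For every $h\in A_j\cup\{g\}$,
\[
v_i\bigl((A_j\cup\{g\})\setminus\{h\}\bigr)-v_i(A_i)\le\pi_j-\pi_i .
\]
For $h=g$ this is \eqref{eq:i2}, and for $h\in A_j$ it follows from \eqref{eq:i3} and $v_i(g)\le\mu_i$. If $i$ receives a good in this round, then $\delta\ge1\ge\pi_j-\pi_i$. If she does not, then $\pi_i\ge\pi_j$ by the choice of the recipients. In both cases $\pi_j-\pi_i\le\delta$, so the $\efx_0$ condition of $i$ towards $j$ holds at the end of the round. The bundle of $j$ does not change afterwards, and that of $i$ can only grow.
\end{proof}

Taking $x_i=c$ and $y_i=b$ covers all instances with values $0<c<b<a\le b+c$. Combining this with Theorem~\ref{thm:main} gives the following.

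\begin{corollary}\label{cor:scales}
For every integer $k\ge0$ and every instance with values in $\{k,k+1,k+2\}$, an $\efx_0$ allocation exists and can be computed in polynomial time.
\end{corollary}

\begin{proof}
For $k=0$ the instance is narrow ternary. For $k\ge1$ we have $k+2\le(k+1)+k$, so it is floor-and-band.
\end{proof}

\section{Directions for Future Work}\label{sec:open}

We showed that exact $\efx_0$ allocations exist, for any number of agents, on two families of 3-value instances. One of them contains instances in which every such allocation must waste goods. The immediate question is whether the same holds for all 3-value instances.

For values $\{0,b,a\}$ with $a>2b$, Theorem~\ref{thm:mnw} gives $\efx$, but our proof of $\efx_0$ breaks down. An agent then needs three or more medium goods to match one high good. Such a set may contain several goods that are high for another agent, so being content no longer guarantees fairness towards the sets of a draft. For positive values with $a>b+c$, an agent may have to skip rounds while goods of value $b$ are still available to her. The first algorithm addresses this situation when $c=0$, and it would be interesting to combine it with the charges of the second.

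Another natural target is the class in which the positive values of each agent are arbitrary but lie within a factor of two. It contains both the narrow ternary instances and the instances with ratio at most two. The obstacle there is that an agent can fall behind in several rounds, so two kinds of marks no longer describe the deficits.

\end{document}
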